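# Rote sequences coding rotations: the critical exponent, its spectrum, and the recurrence function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give exact formulae for the critical exponent and the recurrence function of every Rote sequence that codes a rotation with respect to two intervals. Dvořáková, Medková, and Pelantová treated the complementary symmetric case, where the two intervals have equal length. We show that uncountably many languages first appear at a transcendental critical exponent $\kappa=3.2043\ldots$, and that every real number $t\ge\frac{5+\sqrt5}{2}$ is the critical exponent of a Rote sequence. In the complementary symmetric case we characterize all accumulation points of the set of critical exponents. We also prove that its largest element below $\frac72$ is $2+\sqrt2$, which refutes a conjecture of the same authors.

## Introduction

A Rote sequence has exactly $2n$ factors of each length $n\ge1$. Rote [15] obtained a two-parameter family of them by coding the rotation by $\alpha$ with respect to the intervals $[0,\beta)$ and $[\beta,1)$. We call these *rotation Rote sequences*. The value $\beta=\frac12$ gives the complementary symmetric (CS) Rote sequences.

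Dvořáková, Medková, and Pelantová [10, Theorems 33 and 54] computed the critical exponent and the recurrence function of CS Rote sequences. They listed those with critical exponent at most $3$ and found uncountably many with critical exponent below $\frac72$. In [10, Remark 38] they asked for the accumulation points of the set of these exponents in $(3,\frac72)$. They also conjectured that an exponent below $\frac72$ is always below $3+\frac1{1+\sqrt3}\approx3.366$.

Their method uses the fact that the difference sequence of a CS Rote sequence is Sturmian, and this fails for $\beta\ne\frac12$. For general $\beta$, Adamczewski [1] characterized the codings whose critical exponent is finite. Lenz, Masáková, and Pelantová [13] bounded the critical exponent of the related three-interval exchange words. The exact value is known for Sturmian sequences [8], and [9] gives a method for balanced sequences.

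We remove the hypothesis $\beta=\frac12$ from both formulae of [10] (Theorems 6 and 19). The consequences are as follows.

- Exactly twenty languages of rotation Rote sequences have critical exponent at most $3$ (Proposition 9).
- The bound $\frac72$ for uncountability is replaced by the optimal constant $\kappa=3.2043\ldots$. It is the same for CS Rote sequences and for all rotation Rote sequences (Theorem 12).
- Every $t\ge2+\tau$, where $\tau=\frac{1+\sqrt5}2$, is the critical exponent of a rotation Rote sequence (Theorem 13). Currie and Rampersad [7] realized every $t>2$ by a binary sequence, with no constraint on the complexity. CS Rote sequences realize only a null set of values.
- The conjecture of [10] is false, and the sharp bound is $2+\sqrt2$ (Theorem 14). The question on accumulation points is answered on the whole real line (Theorem 15).

Two matters are not settled here. We do not treat Rote sequences outside the rotation family, such as those attaining the least possible exponent $\frac52$ [14]. Nor do we find the exact start of the half-line of Theorem 13; for rotation Rote sequences it lies in $[\kappa,2+\tau]$.

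Our tool is a subtractive algorithm attached to $(\alpha,\beta)$, combined with Kac's lemma. The algorithm is a relative of the Ostrowski expansion and of the two-dimensional expansions in [1, 11]. We prove everything we need about it.

Section 1 collects facts on return times, and Section 2 introduces the algorithm. The critical exponent is computed in Section 3. Its small and large values are studied in Sections 4 and 5, and the CS case in Section 6. Section 7 is devoted to the recurrence function.

## 1. Preliminaries

For a sequence $\mathbf v$, let $\ell_k$ be the supremum of the lengths of its factors with period $k$. The *critical exponent* is $\operatorname{cr}(\mathbf v)=\sup_{k\ge1}\ell_k/k$. The *recurrence function* $\mathcal R_{\mathbf v}(n)$ is the least $N$ such that every factor of length $N$ contains all factors of length $n$. Thus $\mathcal R_{\mathbf v}(m+1)-m$ is the largest distance between consecutive occurrences of a factor of length $m+1$.

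Congruences are modulo $1$. We write $\{x\}$ for the fractional part, $\|x\|$ for the distance to the nearest integer, and $\mathbf 1(\cdot)$ for the indicator of a condition.

**Definition 1.** A pair $(\alpha,\beta)$ is *admissible* if $\alpha\in(0,\frac12)$ is irrational, $\alpha<\beta<1-\alpha$, and $\beta\notin\mathbb Z+\alpha\mathbb Z$. A *rotation Rote sequence* with these parameters is a sequence with the same language as $\bigl(\mathbf 1(\{n\alpha\}<\beta)\bigr)_{n\ge0}$.

These are Rote sequences by [15]. Conversely, every two-interval coding of complexity $2n$ is of this form. Indeed, a reflection makes $\alpha<\frac12$, the presence of $00$ and $11$ forces $\alpha<\beta<1-\alpha$, and $\beta\in\mathbb Z+\alpha\mathbb Z$ would give complexity $n+O(1)$. The language determines $\alpha$ and $\beta$, which are the frequencies of $01$ and $1$.

The CS Rote sequences are those whose difference sequence modulo $2$ is Sturmian [15]. For $\beta=\frac12$ the difference sequence is Sturmian of slope $2\alpha$. Hence the CS Rote sequences are exactly the rotation Rote sequences with $\beta=\frac12$.

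An *arc* is a half-open interval $[x,y)$ in $\mathbb R/\mathbb Z$. For a non-empty finite union of arcs $D$, let $T(D)$ be the maximum of the first return time to $D$ under the rotation by $\alpha$. In every orbit, the longest string of consecutive points outside $D$ has $T(D)-1$ points. So $T$ is translation invariant and does not increase when $D$ grows.

By Kac's lemma, the first return time has integral $1$ over $D$. This gives the following principle.

> **(K)** Let $f:D\to\{1,2,\dots\}$ be a step function with $x+f(x)\alpha\in D$ almost everywhere and $\int_Df=1$. Then $T(D)$ is the largest value taken by $f$ on a set of positive measure.

Indeed, $f$ dominates the first return time and has the same integral. The next lemma is a form of the three gap theorem, see [2].

**Lemma 2.** *Let $P,Q$ be positive integers and $\mu,\nu>0$. Suppose that $P\alpha\equiv\varepsilon\mu$, $Q\alpha\equiv-\varepsilon\nu$ for some $\varepsilon=\pm1$, and that $P\nu+Q\mu=1$. If an arc $D$ has length $\lambda$ with $\max(\mu,\nu)\le\lambda<\mu+\nu$, then $T(D)=P+Q$.*

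*Proof.* By symmetry let $\varepsilon=1$ and $D=[0,\lambda)$. Apply (K) with $f=P$ on $[0,\lambda-\mu)$, $f=P+Q$ on $[\lambda-\mu,\nu)$, and $f=Q$ on $[\nu,\lambda)$. ∎

## 2. The directive sequence of a rotation Rote sequence

Let $(\alpha,\beta)$ be admissible. The algorithm acts on positive integers $(r,s,q)$, positive reals $(\rho,\sigma,\delta)$, and a sign $\varepsilon$. Throughout we write
$$p=r+s,\qquad\theta=\rho+\sigma.$$
We start from $(r,s,q)=(1,1,1)$, $(\rho,\sigma,\delta)=(\beta-\alpha,\,1-\beta-\alpha,\,\alpha)$, and $\varepsilon=1$. At each stage we perform the first applicable step of the table.

| Step | Condition | New $(r,s,q)$ | New $(\rho,\sigma,\delta)$ |
|---|---|---|---|
| $L$ | $\rho>\delta$ | $(r+q,\ s,\ q)$ | $(\rho-\delta,\ \sigma,\ \delta)$ |
| $R$ | $\sigma>\delta$ | $(r,\ s+q,\ q)$ | $(\rho,\ \sigma-\delta,\ \delta)$ |
| $M$ | $\theta<\delta$ | $(r,\ s,\ q+p)$ | $(\rho,\ \sigma,\ \delta-\theta)$ |
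| $C$ | $\rho,\sigma<\delta<\theta$ | $(r+q,\ s+q,\ q+p)$ | $(\delta-\rho,\ \delta-\sigma,\ \theta-\delta)$ |

The step $C$ also reverses $\varepsilon$. The relations
$$q\alpha\equiv\varepsilon\delta,\qquad r\alpha\equiv\beta-\varepsilon\rho,\qquad s\alpha\equiv-\beta-\varepsilon\sigma,\qquad q\theta+p\delta=1\tag{1}$$
hold initially and are preserved by every step. By admissibility they exclude the equalities $\rho=\delta$, $\sigma=\delta$, and $\theta=\delta$, so the algorithm never stops. They also show that
$$(q,\delta)\ \text{ and }\ (p,-\theta)\ \text{ form a basis of }\ \Lambda=\{(k,y)\in\mathbb Z\times\mathbb R:\ y\equiv\varepsilon k\alpha\},\tag{2}$$
because this lattice has covolume $1$.

The sequence of steps has the form
$$\Delta=L^{a_0}R^{b_0}X_0\;L^{a_1}R^{b_1}X_1\cdots,\qquad a_n,b_n\ge0,\quad X_n\in\{M,C\}.\tag{3}$$
We call it the *directive sequence*. A subscript $n$ on any other quantity denotes its value just before the step $X_n$. In particular,
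$$q_0=1,\qquad q_{n+1}=q_n+p_n,\qquad\rho_n,\sigma_n<\delta_n\le\alpha.$$

**Proposition 3.** *The map $(\alpha,\beta)\mapsto\Delta$ is a bijection from the admissible pairs onto the sequences (3) that contain infinitely many letters from $\{L,C\}$ and infinitely many from $\{R,C\}$. Moreover, $\beta=\frac12$ if and only if $a_n=b_n$ for all $n$.*

*Proof.* By (1), $\rho_n,\sigma_n<1/q_n\to0$. Only $L$ and $C$ change $\rho$, and only $R$ and $C$ change $\sigma$. So $\Delta$ has the stated property.

Conversely, let $\Delta$ have this property, so that $r_n,s_n,q_n\to\infty$. On real triples, the inverse of each step has a non-negative matrix. For $C$ the inverse is $(\rho,\sigma,\delta)\mapsto(\sigma+\delta,\rho+\delta,\rho+\sigma+\delta)$. By compactness, some non-negative triple with $\rho+\sigma+2\delta=1$ stays non-negative under all prefixes of $\Delta$.

All these triples are positive. Indeed, $\delta$ is positive before every $M$ or $C$ and never increases, so it is always positive. Then $\rho$ is positive before every $L$ or $C$ and is unchanged by the other steps. The same holds for $\sigma$.

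Put $\alpha=\delta$ and $\beta=\rho+\delta$ for the initial triple. By positivity the algorithm follows $\Delta$, and (1) holds. Since $0<\delta_n<1/p_n\to0$, the number $\alpha$ is irrational.

Suppose that $\beta\equiv k\alpha$. For large $n$, the point $(r_n-k,-\rho_n)\in\Lambda$ lies in $(0,p_n)\times(-\theta_n,0)$. Write it as $i(q_n,\delta_n)+j(p_n,-\theta_n)$. The first coordinate forces either $i\ge1,\ j\le0$ or $i\le-1,\ j\ge1$. Both contradict the second coordinate. Hence $(\alpha,\beta)$ is admissible.

The integers hidden in the congruences (1) depend only on $\Delta$, and $\delta_n,\rho_n\to0$. So $\Delta$ determines $\alpha$ and then $\beta$. Finally, replacing $\beta$ by $1-\beta$ exchanges $a_n$ with $b_n$, which gives the last assertion. ∎

## 3. The critical exponent of rotation Rote sequences

Put $\beta_0=\min(\beta,1-\beta)$. For $0<\lambda\le\beta_0$, let
$$J(\lambda)=[0,\lambda)\cup[\beta,\beta+\lambda).$$
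We also put
$$h_n=\max\bigl\{r_n\mathbf 1(b_{n+1}=0),\ s_n\mathbf 1(a_{n+1}=0)\bigr\}.$$

**Lemma 4.**

1. *$T(J(\delta_n))=q_n+\max(r_n,s_n)$.*
2. *If $X_n=M$ and $\delta_{n+1}<\theta_n$, then $T(J(\theta_n))=q_{n+1}+h_n$.*

*Proof.* We drop the index $n$. Measure positions in each of the two arcs from its left end if $\varepsilon=1$, and from its right end if $\varepsilon=-1$. By (1):

- time $r$ takes position $x$ relative to the first arc to position $x-\rho$ relative to the second;
- time $s$ takes position $x$ relative to the second arc to position $x-\sigma$ relative to the first;
- time $q$ adds $\delta$ to the position.

In both parts we define $f$ on the first arc. On the second arc we exchange $(r,\rho)$ with $(s,\sigma)$.

(1) Let $f=r$ for $x\ge\rho$, and $f=r+q$ for $x<\rho$. The total integral is $r\delta+q\rho+s\delta+q\sigma=1$, so (K) applies.

(2) Write $q'=q_{n+1}$ and $\delta'=\delta_{n+1}$. Time $q'$ adds $\delta'$ to the position. Let $f=r$ for $x\ge\rho$. For $x<\rho$, put $y=x+\delta'$ and
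$$f=\begin{cases}q'-s&\text{if }y<\rho,\\ q'&\text{if }\rho\le y<\theta,\\ q'+r&\text{if }y\ge\theta.\end{cases}$$
The arrival positions are $y+\sigma$, $y$, and $y-\rho$, and all lie in $[0,\theta)$. The integral over the first arc is
$$r\sigma+q'\rho-s(\rho-\delta')^++r(\delta'-\sigma)^+.$$
Adding the symmetric expression gives
$$r\sigma+s\rho+q'\theta+r(\delta'-\sigma)+s(\delta'-\rho)=q'\theta+p\delta'=1.$$
The value $q'$ is taken on a set of positive measure. The same is true of $q'+r$ exactly when $\sigma<\delta'$, that is, when $b_{n+1}=0$. It is true of $q'+s$ exactly when $a_{n+1}=0$. All other values are below $q'$, so (K) gives the claim. ∎

**Lemma 5.** *For every $k\ge1$ there is an $n$ such that either $q_n\le k$ and $\delta_n\le\|k\alpha\|$, or $X_n=M$, $p_n\le k$, and $\theta_n\le\|k\alpha\|$.*

*Proof.* Choose $n$ with $q_n\le k<q_n+p_n$. By (2), we can write $(k,y)=i(q_n,\delta_n)+j(p_n,-\theta_n)$ with $|y|=\|k\alpha\|$. Exactly one of $i,j$ is positive, so $|y|=|i|\delta_n+|j|\theta_n$. If $i\ne0$, the first alternative holds. If $i=0$, then $k\ge p_n$ and $|y|\ge\theta_n$. This gives the second alternative when $X_n=M$. When $X_n=C$ it gives the first, since then $\theta_n>\delta_n$. ∎

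**Theorem 6.** *A rotation Rote sequence $\mathbf v$ with the directive sequence (3) satisfies*
$$\operatorname{cr}(\mathbf v)=\sup_{n\ge0}\max(A_n,B_n),$$
*where*
$$A_n=2+\frac{\max(r_n,s_n)-1}{q_n},\qquad B_n=\begin{cases}2+\dfrac{q_n+h_n-1}{r_n+s_n}&\text{if }X_n=M,\\[2mm]0&\text{if }X_n=C.\end{cases}$$

*Proof.* Let $D_k$ be the set of $x$ such that $x$ and $x+k\alpha$ are coded by different letters. A factor of length $k+l$ has period $k$ exactly when the first $l$ corresponding orbit points avoid $D_k$. Hence
$$\ell_k=k+T(D_k)-1.$$

If $\|k\alpha\|>\beta_0$, then $k\ge2$ and $D_k$ contains a whole coding interval. So $T(D_k)-1\le\ell_1$. As $\ell_1\ge2$, we get $\ell_k/k\le1+\ell_1/2\le\ell_1$, and such $k$ may be ignored.

If $\|k\alpha\|\le\beta_0$, then $D_k$ is a translate of $J(\|k\alpha\|)$. By Lemma 5 and the monotonicity of $T$, it suffices to consider $k=q_n$, and $k=p_n$ with $X_n=M$.

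Lemma 4 gives $\ell_{q_n}/q_n=A_n$. It also gives $\ell_{p_n}/p_n=B_n$ when $X_n=M$ and $\delta_{n+1}<\theta_n$. If instead $\delta_{n+1}>\theta_n$, the next letter of $\Delta$ is again $M$. Then $p_{n+1}=p_n$, and $B_n<B_{n+1}$ because $h_n<p_n$. Every run of letters $M$ is finite, so these indices do not affect the supremum. ∎

**Example 7.** Let $\Delta=(MLMR)^\omega$, which is not of CS type. In terms of Fibonacci numbers, $\{r_n,s_n\}=\{F_{n+1}^2,F_{n+2}^2\}$, $q_n=F_{2n+2}$, and $h_n=F_{n+1}^2$. Thus $B_n<3$, and $A_n$ tends from below to $\operatorname{cr}(\mathbf v)=2+\tau^2/\sqrt5\approx3.171$.

**Remark 8.** The same proof covers every two-interval coding of an irrational rotation, including the Sturmian ones. For $\alpha<\frac12$ and arbitrary $\beta\in(0,1)$, start the algorithm from $(0,0,1)$ and $(\beta,1-\beta,\alpha)$, and allow equality in the conditions for $L$ and $R$. Lemma 4(1) then reads
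$$T(J(\delta_n))=\max\{r_n+q_n\mathbf 1(\rho_n>0),\ s_n+q_n\mathbf 1(\sigma_n>0)\},$$
and $A_n=1+(T(J(\delta_n))-1)/q_n$. The critical exponent is the supremum of the $A_n$ with $\delta_n\le\beta_0$, the $B_n$ with $\theta_n\le\beta_0$, and $\ell_1=T([0,\beta_0))-1$.

## 4. Rotation Rote sequences with a small critical exponent

**Proposition 9.** *A rotation Rote sequence satisfies $\operatorname{cr}(\mathbf v)\le3$ if and only if $\Delta=WC^\omega$, where $W$ is one of the following twenty words:*

1. *the empty word or $M$;*
2. *$CM$, $MCM$, $LR$, $LRM$, $MLR$, $MLRM$, $MMLR$, $MMLRM$;*
3. *$L$, $LM$, $LMR$, $ML$, $MLMR$, and the five words obtained by exchanging $L$ and $R$.*

*The critical exponent is $2+\frac1{\sqrt2}$ in Item 1 and $3$ in Items 2 and 3.*

Items 1 and 2 are the ten CS languages of [10, Proposition 34]. Item 1 gives the two extremal rich languages of [6].

*Proof.* All $A_n$ are at most $3$ if and only if $L$ is applied only when $r=1$ and $R$ only when $s=1$. Assume this. Then no $L$ or $R$ occurs after a $C$.

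A step $M$ is allowed, meaning $B_n\le3$, if and only if $q_n+h_n\le p_n+1$. For $r_n,s_n\ge2$ this reads $q_n\le\min(r_n,s_n)+1$. An initial $M$ is always allowed, and there are three other situations.

- Directly after $C$, the difference $q-\min(r,s)$ equals the previous $\max(r,s)$. So $M$ is allowed exactly when this $C$ was applied with $r=s=1$.
- Directly after $M$, the difference $q-p$ equals the previous $q$. So a second $M$ requires that value to be $1$, and $h_n=0$. This happens only in the prefix $MMLR$.
- Up to symmetry, the possible prefixes ending in $L$ or $R$ are $L$, $LR$, $ML$, $MLR$, $MMLR$, $LMR$, $MLMR$. They give the triples $(2,1,1)$, $(2,2,1)$, $(4,1,3)$, $(4,4,3)$, $(6,6,5)$, $(2,5,4)$, $(4,9,8)$. The step $M$ is allowed at the first five only, and at $(4,1,3)$ only if $R$ follows.

This yields the list. In Items 2 and 3 some $A_n$ or $B_n$ equals $3$. In Item 1 we have $|2r_n^2-q_n^2|\in\{1,7\}$, from which $A_n$ tends to $2+\frac1{\sqrt2}$ from below, while $B_0\le\frac52$. ∎

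From now on we use the coordinates $x=r/q$, $y=s/q$, and $z=2q/p-1$. The steps $L$ and $R$ add $1$ to $x$ and $y$, respectively, and
$$M(x,y)=\frac{(x,y)}{1+x+y},\qquad C(x,y)=\frac{(x+1,y+1)}{1+x+y}.$$
Let $A_n^*$ and $B_n^*$ be defined as $A_n$ and $B_n$, but without the term $-1$. Then $A_n^*-A_n\to0$ and $B_n^*-B_n\to0$.

The words $C$ and $MC$ preserve $r-s$ and act on $z$ by
$$C:\ z\mapsto\frac1{2+z},\qquad MC:\ z\mapsto\frac1{4+z}.\tag{4}$$
In both cases the new $z$ is the ratio of the old $p$ to the new $p$. If $X_n=M$ is directly followed by $C$, then
$$B_n=3+\frac{z_n}2+\frac{|r_n-s_n|-2}{2p_n}.\tag{5}$$

For a finite or infinite word $c=c_1c_2\cdots$ over $\{2,4\}$, write $\langle c\rangle=[0;c_1,c_2,\dots]$. Define
$$U_0=224,\qquad V_0=22444,\qquad U_{k+1}=V_k,\qquad V_{k+1}=V_kU_kU_k,$$
and put
$$\mathbf w=\lim_{k\to\infty}V_k,\qquad\kappa=3+\tfrac12\langle\mathbf w\rangle=3.2043\ldots$$
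The substitution $V\mapsto VUU$, $U\mapsto V$ is known to be extremal for the alternating order [3, 5, 12]. The next lemma adapts that argument.

**Lemma 10.**

1. *If $4\mathbf c$ is a suffix of $\mathbf w$, then $\langle\mathbf c\rangle<\langle\mathbf w\rangle$. The sequence $\mathbf w$ is uniformly recurrent and aperiodic.*
2. *If a sequence $c_1c_2\cdots$ over $\{2,4\}$ is not eventually periodic, then $\limsup\langle c_jc_{j-1}\cdots c_1\rangle\ge\langle\mathbf w\rangle$, where $j$ runs over the indices with $c_{j+1}=4$.*

*Proof.* All $U_k$ and $V_k$ have odd length, so prefixing one of them reverses the order of continued fractions. For infinite concatenations $\mathbf c,\mathbf c'$ of $U_k$ and $V_k$ we have
$$\langle U_k\mathbf c\rangle<\langle V_k\mathbf c'\rangle.\tag{6}$$
For $k=0$ this compares $2242$ with $2244$. At level $k+1$ it compares $V_kV_k\cdots$ with $V_kU_k\cdots$, so (6) follows by induction.

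(1) If $\mathbf c$ starts with $4$, then $\langle\mathbf c\rangle<\frac14$. Otherwise $\mathbf c$ starts at a boundary of the blocks $U_0,V_0$. Let $k$ be the highest level at which this position is a block boundary. Then $\mathbf c$ starts with one of the blocks $U_k$ inside a block $V_{k+1}$, and (6) applies.

The substitution is primitive, so $\mathbf w$ is uniformly recurrent. If it were eventually periodic, it would be periodic, and $4\mathbf w$ would be a suffix of $\mathbf w$. We have just excluded this.

(2) Suppose the limit superior is smaller than $\langle\mathbf w\rangle$. For large $j$ with $c_{j+1}=4$, the word $c_jc_{j-1}\cdots$ then cannot start with $24$, $222$, $22442$, or $224444$. So eventually all runs of $2$ have length two, and all runs of $4$ have length one or three. Thus a tail of the sequence, read backwards, splits into blocks $U_0,V_0$.

Suppose that a tail, read backwards, splits into blocks $U_k,V_k$. Both blocks occur infinitely often, by aperiodicity. Since $\mathbf w$ starts with $V_kU_kU_kV_k$, (6) shows that $V_kU_kV_k$ and $V_kU_kU_kU_k$ occur only finitely often. Hence a tail splits into blocks $U_{k+1},V_{k+1}$.

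Therefore every $V_k$ occurs infinitely often as a block. The limit superior is then at least $\langle\mathbf w\rangle$, a contradiction. ∎

**Lemma 11.** *If $\operatorname{cr}(\mathbf v)<3.205$, then a tail of $\Delta$ is either $(MLMR)^\omega$ or a concatenation of the words $C$ and $MC$.*

*Proof.* Put $\eta=0.205$. We consider only large $n$, so that $A_n^*,B_n^*\le3+\eta$. In particular $x_n,y_n\le1+\eta$. Let $(x',y')$ be the point just after $X_n$. Then $a_{n+1},b_{n+1}\le1$. Moreover, $L$ can follow only if $x'\le\eta$, and $R$ only if $y'\le\eta$.

(a) If $X_n=C$, then $x',y'\ge\frac1{2+\eta}>0.45$. So neither $L$ nor $R$ follows.

(b) If $X_n=M$, then
$$B_n^*=1+\frac{1+h_n/q_{n+1}}{x'+y'}.$$
So $LR$ cannot follow, since $1+\frac1{2\eta}>3+\eta$.

(c) Eventually $x_n,y_n>0.22$. By (a) and symmetry, it suffices to bound $y'$ when $X_n=M$ and $b_{n+1}=0$. In that case $h_n/q_{n+1}\ge x'$. The inequalities $B_n^*\le3+\eta$ and $x_n\le1+\eta$ give
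$$1\le(1+\eta)x'+(2+\eta)y',\qquad(2+\eta)x'\le(1+\eta)(1-y').$$
Eliminating $x'$, we get $y'\ge\frac{1-\eta-\eta^2}{3+2\eta}>0.22$.

(d) The factor $MM$ does not occur. At the second $M$ we would have $q_n>p_n$, and $h_n>0.22\,q_n$ by (b) and (c). This gives $B_n^*>3.22$.

(e) Neither $L$ nor $R$ follows $CM$. This word sends $(x,y)$ to a point with first coordinate
$$\frac{x+1}{2x+2y+3}\ge\frac{1.22}{5.85}>\eta,$$
and the second coordinate is treated in the same way.

Thus every late $L$ or $R$ is preceded by $M$, and this $M$ is preceded by $L$ or $R$. If there are infinitely many letters $L,R$, a tail of $\Delta$ is therefore a concatenation of $ML$ and $MR$. After $ML$ we have $x>1>y$, so the next $M$ gives $x'>\frac13$, and $L$ cannot follow. By symmetry, $ML$ and $MR$ alternate. If there are finitely many letters $L,R$, then (d) finishes the proof. ∎

**Theorem 12.**

1. *A rotation Rote sequence with $\operatorname{cr}(\mathbf v)<\kappa$ has an eventually periodic directive sequence. In particular, there are only countably many such languages.*
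2. *There are continuum many languages of CS Rote sequences with $\operatorname{cr}(\mathbf v)=\kappa$.*
3. *The number $\kappa$ is transcendental.*

*Proof.* (1) By Lemma 11, we may assume that a tail of $\Delta$ consists of blocks $C$ and $MC$. Encode them by $2$ and $4$ to get a sequence $c_1c_2\cdots$. By (4), after $j$ blocks $z=\langle c_j\cdots c_1\rangle+o(1)$, while $r-s$ stays constant. By (5) and Lemma 10(2), the sequence $c_1c_2\cdots$ is eventually periodic.

(2) Consider the sequences $c_1c_2\cdots$ whose reversed prefixes are all factors of $\mathbf w$. By Lemma 10(1) they form an infinite minimal subshift, so there are continuum many. Decode any of them into a directive sequence made of blocks $C$ and $MC$. Then $\beta=\frac12$ and all $A_n<3$.

Initially $z=0$. So after $j$ blocks $z=\langle c_j\cdots c_1\rangle$, and this fraction has denominator $r$. If $c_{j+1}=4$, then $z$ is a convergent of some $\langle\mathbf c\rangle$ such that $4\mathbf c$ is a suffix of $\mathbf w$. Hence (5) gives
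$$B_n=3+\tfrac12\bigl(z-\tfrac1r\bigr)<3+\tfrac12\langle\mathbf c\rangle<\kappa.$$
Thus $\operatorname{cr}(\mathbf v)\le\kappa$. Equality follows from Item 1.

(3) Bugeaud [4] proved that if an algebraic number has a sequence of partial quotients that is not eventually periodic, then the factor complexity of this sequence grows faster than linearly. The sequence $\mathbf w$ is aperiodic. It has linear complexity, being a non-erasing morphic image of a fixed point of a primitive substitution. ∎

## 5. Rotation Rote sequences with a large critical exponent

The number $2+\tau$ is the critical exponent of the Fibonacci sequence.

**Theorem 13.** *Every real number $t\ge2+\tau$ is the critical exponent of a rotation Rote sequence.*

*Proof.* For $t=2+\tau$, take $\Delta=\prod_{k\ge1}(ML)^kMR$. Then $(p_n,q_n)=(F_{2n+3},F_{2n+2})$, so $0<p_n-\tau q_n<1$. It follows that
$$A_n\le2+\frac{p_n-2}{q_n}<t,\qquad B_n<3+\frac{q_n}{p_n}<t.$$
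At the ends of the runs $(ML)^k$ we have $y_n\to0$, and so $A_n\to t$ along these indices.

Now let $t>2+\tau$. Call the numbers $A_n^*,B_n^*$ met along a word its *costs*. For a fixed word, they are continuous functions of the real starting point $(x,y)$. We use three facts.

(i) By (4), the words $C^k$ drive any starting point to $(\frac1{\sqrt2},\frac1{\sqrt2})$ as $k\to\infty$. A cost $A_n^*$ met directly after $C$ or $M$ is below $3$.

(ii) By (4), the words $(MC)^l$ drive $(\frac1{\sqrt2},\frac1{\sqrt2})$ to $(\frac\tau2,\frac\tau2)$ as $l\to\infty$. On the way, $B_n^*=3+z_n/2<\frac{13}4$.

(iii) The words $MR$, $MC$, $ML$ preserve the segment $x+y=\tau$. They act on $x\in[0,\tau]$ by
$$x\mapsto\frac x{\tau^2},\qquad x\mapsto\frac1\tau+\frac x{\tau^3},\qquad x\mapsto1+\frac x{\tau^2}.$$
Their costs satisfy $A_n^*\le2+\tau$ and $B_n^*\le2+\frac{1+\tau}\tau=2+\tau$. The three images $[0,\frac1\tau]$, $[\frac1\tau,1]$, $[1,\tau]$ cover $[0,\tau]$. Hence the orbit of $\frac\tau2$ under these contractions is dense in $[0,\tau]$.

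Fix $i\ge1$. By (iii), there are a non-empty concatenation $G$ of $MR,MC,ML$ and an integer $a\ge0$ such that $GL^a$ sends $(\frac\tau2,\frac\tau2)$ to a point with
$$t-\tfrac1i<2+x<t,\qquad y\le\tau.$$
The steps $L$ and $R$ commute, so the word can be put in the form (3). The added letters $L$ do not increase any $h_n$. Thus all costs of $GL^a$ are below $t$, and the cost of a following $C$ lies in $(t-\frac1i,t)$.

These are open conditions on the starting point. By (i) and (ii), from any given point we may choose $l$ and then $k$ so large that they hold for
$$W_i=C^k(MC)^lGL^a,$$
apart from the cost of its first letter.

Construct $W_1,W_2,\dots$ successively, starting from $(1,1)$, and put $\Delta=W_1W_2\cdots$. The first letter of $W_1$ costs $3$, and the first letter of $W_{i+1}$ has cost in $(t-\frac1i,t)$. Proposition 3 and Theorem 6 give a sequence with critical exponent $t$. ∎

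## 6. The set of critical exponents of CS Rote sequences

Let $\mathcal E$ be the set of finite critical exponents of CS Rote sequences. In this section $r=s$ and $a_n=b_n$. Thus
$$A_n=2+\frac{r_n-1}{q_n},\qquad B_n=2+\frac{q_n-1}{2r_n}+\tfrac12\mathbf 1(a_{n+1}=0)\quad\text{if }X_n=M.$$

**Theorem 14.** *The set $\mathcal E$ contains $2+\sqrt2$ and $\frac72$, and no number between them.*

*Proof.* Assume that $\operatorname{cr}(\mathbf v)<\frac72$. Then $a_n\le1$ and $2(r_n-1)<3q_n$ for all $n$.

We first bound $A_n$. If $n=0$ or $a_n=0$, then $A_n\le3$. Otherwise write $(r,q)=(r_{n-1},q_{n-1})$.

- If $X_{n-1}=M$, then $A_n=3+\frac{r-1}{q+2r}<3+\frac38$.
- If $X_{n-1}=C$, then $A_n=3+\frac{r+q-1}{q+2r}$. This is below $\frac72$ only if $q=1$. Then $r\le2$ and $A_n\le\frac{17}5$.

In all cases $A_n<2+\sqrt2$.

Next consider a maximal run of letters $M$ starting at $(r,q)$, and put $u=\frac{q-1}r$. Number its letters by $i=0,1,\dots$. The letter $i$ gives $B_n=2+i+\frac u2$, increased by $\frac12$ unless $LR$ follows.

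If the run follows a step $C$ applied at $(r',q')$, then $u=1+\frac{r'-1}{q'+r'}\in[1,\frac85)$. So the run has length one, and $B_n<3.3$.

Otherwise the run is initial or follows $LR$. Then $u<1$, so its first letter gives $B_n<3$. A second letter must be followed by $LR$, and it gives $B_n=3+\frac u2$. Put $\lambda=2\sqrt2-2$. It remains to prove that
$$q-\lambda r\le1\quad\text{initially and after every }LR,$$
since this gives $3+\frac u2\le2+\sqrt2$.

The inequality is clear when $q=1$. If $LR$ follows $C$ or a run consisting of a single $M$, then $q/r<4$ before $LR$. Hence $q/r<\frac45<\lambda$ after it. Finally, $MMLR$ sends $(r,q)$ to $(q+5r,q+4r)$, which multiplies $q-\lambda r$ by $1-\lambda\in(0,1)$. The inequality follows by induction.

For $\Delta=(MMLR)^\omega$, the last computation gives $q-\lambda r\downarrow0$ at the ends of the blocks. Hence $A_n<2+1/\lambda<3.21$ and $\sup B_n=2+\sqrt2$. For $\Delta=MMC^\omega$, we get $\operatorname{cr}(\mathbf v)=B_1=\frac72$. ∎

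Since $2+\sqrt2>3+\frac1{1+\sqrt3}$, this disproves the conjecture in [10, Remark 38].

For $x>0$ with $2x\notin\mathbb Z$, define
$$\Phi(x)=\frac{\|x\|}{1-2\|x\|},\qquad H(x)=\max\Bigl\{2+x,\ 1+\frac1{2\{x\}}+\tfrac12\mathbf 1(x<1)\Bigr\}.$$
In the CS case, $\{x_{n+1}\}$ equals $\frac{x_n}{1+2x_n}$ if $X_n=M$, and $1-\frac{x_n}{1+2x_n}$ if $X_n=C$. Therefore
$$x_n=\Phi(x_{n+1}),\qquad H(x_{n+1})=\max(A_{n+1}^*,B_n^*).\tag{7}$$

**Theorem 15.** *A real number $t$ is an accumulation point of $\mathcal E$ if and only if $t>3$ and there is an irrational $\xi>0$ such that*
$$H(\Phi^k(\xi))\le H(\xi)=t\quad\text{for all }k\ge0.$$

*Proof.* $(\Rightarrow)$ Let distinct numbers $t_j=\operatorname{cr}(\mathbf v_j)$ tend to $t$. The exponents $a_n$ of the sequences $\mathbf v_j$ are uniformly bounded. So for each $N$, their values $A_n,B_n$ with $n\le N$ lie in a finite set.

By (7), we can therefore choose indices $n_j\to\infty$ such that the points $x_{n_j-k}$ belonging to $\mathbf v_j$ satisfy
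$$H(x_{n_j})\to t,\qquad\limsup_jH(x_{n_j-k})\le t\quad\text{for each }k.$$
A bound $H(\Phi(x))\le K$ gives $\frac1{2K}\le\Phi(x)\le K$, which keeps $\|x\|$ away from $0$ and $\frac12$. After passing to a subsequence, $x_{n_j-k}\to\xi_k$ for every $k$, with $2\xi_k\notin\mathbb Z$. By continuity, $\xi_{k+1}=\Phi(\xi_k)$ and $H(\xi_k)\le H(\xi_0)=t$.

The map $\Phi$ strictly decreases the denominators of rational numbers. So $\xi_0$ is irrational, and hence so is $t$. Proposition 9 gives $t\ge3$, and therefore $t>3$.

$(\Leftarrow)$ Put $\xi_k=\Phi^k(\xi)$. The point $\xi_k$ is obtained from $\xi_{k+1}$ by a block $XL^aR^a$, where $a=\lfloor\xi_k\rfloor$, and $X=M$ if $\{\xi_k\}<\frac12$ and $X=C$ otherwise. There are arbitrarily large $N$ with $\xi_N>\frac12$, because $1/\Phi(x)=1/x-2$ for $x<\frac12$.

For such an $N$, choose $a_0$ so that $r_0=\max(1,\lfloor\xi_N\rfloor)$. Continue with the $N$ blocks leading from $\xi_N$ to $\xi_0$, and then with $C^\omega$. Let $(\tilde r_n,\tilde q_n)$ be obtained by the same blocks from $(\xi_N,1)$. The blocks act on $(r,q)$ with determinant $\pm1$. So for $n\le N$,
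$$|r_n\tilde q_n-q_n\tilde r_n|=|r_0-\xi_N|<\min(1,\xi_N)\le\min(\tilde q_n,\tilde r_n).$$
Hence
$$\frac{r_n-1}{q_n}<\frac{\tilde r_n}{\tilde q_n}=\xi_{N-n},\qquad\frac{q_n-1}{r_n}<\frac{\tilde q_n}{\tilde r_n}.$$
By (7), $A_n,B_n<t$ for $n\le N$. All later values are below $3$, so the critical exponent is strictly below $t$. It tends to $t$ as $N\to\infty$, because $|x_N-\xi|<1/q_N$. ∎

For $3<t<\frac72$, the condition $H(x)\le t$ means that $x$ lies in
$$K_t=\Bigl[\frac1{2t-3},\,1\Bigr)\cup\Bigl[1+\frac1{2t-2},\ t-2\Bigr].$$
The second interval is empty for $t<2+\frac{\sqrt6}2$. This answers the question of [10].

**Corollary 16.** *A number $t\in(3,\frac72)$ is an accumulation point of $\mathcal E$ if and only if it is irrational and the $\Phi$-orbit of one of the numbers*
$$\frac1{2t-3},\qquad1+\frac1{2t-2},\qquad t-2$$
*is contained in $K_t$.*

**Corollary 17.** *The least accumulation point of $\mathcal E$ is $2+\frac{\sqrt5}2$. The largest one below $\frac72$ is $2+\sqrt2$.*

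*Proof.* Let $3<t\le2+\frac{\sqrt5}2$ and $z=2t-6$. The only candidate is $\xi=\frac1{3+z}$, and we have $\Phi(\xi)=\frac1{1+z}$ and $\Phi^2(\xi)=\frac z{1-z}$. The condition $\Phi^2(\xi)\ge\xi$ forces $z=\sqrt5-2$. For this value the orbit is periodic and lies in $K_t$.

For $t=2+\sqrt2$, the periodic orbit $\frac{1+\sqrt2}2\mapsto\frac1{2\sqrt2}\mapsto\frac{1+\sqrt2}2$ satisfies the criterion. Theorem 14 excludes larger values below $\frac72$. ∎

**Remark 18.** Theorem 13 has no analogue for CS Rote sequences. By [10, Theorem 33], if $t\in\mathcal E$ is irrational and $t>3$, then $t$ or $2t$ is a limit of continued fractions with uniformly bounded partial quotients. So $t$ is badly approximable, and $\mathcal E$ has Lebesgue measure zero.

## 7. The recurrence function of rotation Rote sequences

**Theorem 19.** *Let $\mathbf v$ be a rotation Rote sequence with the directive sequence (3). Given $m\ge1$, let $n$ be the least index with $\min(r_n,s_n)>m$. Then*
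$$\mathcal R_{\mathbf v}(m+1)=m+\begin{cases}q_{n+1}&\text{if }q_n\le m\text{ and }X_n=M,\\ q_{n+1}+q_n&\text{if }q_n\le m\text{ and }X_n=C,\\ q_{n+1}-(j-1)q_n&\text{if }q_n>m.\end{cases}$$
*In the last case, $j$ is the least positive integer with $\min(|r_n-jq_n|,|s_n-jq_n|)\le m$.*

*Proof.* The points $-k\alpha$ and $\beta-k\alpha$, $0\le k\le m$, cut the circle into $2m+2$ arcs. There are $2m+2$ factors of length $m+1$, so each factor corresponds to exactly one arc. Hence $\mathcal R_{\mathbf v}(m+1)=m+T(D)$, where $D$ is a shortest arc. Let $\lambda$ be its length.

Drop the index $n$, and put
$$\Lambda'=\{(k,y):\ y\equiv\varepsilon(k\alpha-\beta)\}=(r,-\rho)+\Lambda.$$
Call a non-zero point $(k,y)\in\Lambda\cup\Lambda'$ *visible* if $|k|\le m$. Then $\lambda$ is the least $|y|$ among visible points.

Let $j^*$ be the least integer greater than $\max(r,s)/q$. We expand points in the basis (2) and use $m<\min(r,s)$. Every visible point is of one of three kinds.

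(a) A multiple of $(q,\delta)$. Such points are visible only if $q\le m$.

(b) A point $(r-iq,-\rho-i\delta)$ or $(iq-s,\sigma+i\delta)$ with $i\ge1$. Since $0<\rho,\sigma<\delta$, it satisfies
$$|y|>\delta\qquad\text{and}\qquad\theta+(i-1)\delta<|y|<\theta+i\delta.$$

(c) Up to sign, a point $Z+l(p,-\theta)-i(q,\delta)$ with $l\ge1$, where $Z$ is $(0,0)$, $(r,-\rho)$, or $(s,-\sigma)$. Visibility gives $iq\ge p-m>\max(r,s)$. Hence $|y|\ge\theta+j^*\delta$.

Suppose first that $q\le m$. Then $\lambda=\delta$. If $X_n=M$, apply Lemma 2 with $(P,\mu)=(q,\delta)$ and $(Q,\nu)=(p,\theta)$. If $X_n=C$, use $(Q,\nu)=(p+q,\theta-\delta)$ instead. This gives the first two cases.

Now suppose that $q>m$. Then $n\ge1$, and by symmetry we may assume $r_{n-1}\le m$. If $X_{n-1}=M$, then $r-a_nq=r_{n-1}$ and $a_n\ge1$. If $X_{n-1}=C$, then $s-(b_n+1)q=-r_{n-1}$. In both cases $j$ exists and $j\le j^*$. By (b) and (c),
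$$\max\bigl(\delta,\ \theta+(j-1)\delta\bigr)<\lambda<\theta+j\delta.$$
Moreover, $(j-1)q\le\max(r,s)<p$. Lemma 2, with $(P,\mu)=(q,\delta)$ and $(Q,\nu)=(p-(j-1)q,\ \theta+(j-1)\delta)$, gives $T(D)=q_{n+1}-(j-1)q_n$. ∎

**Example 20.** For $\Delta=C^\omega$, the triples are $(1,1,1)$, $(2,2,3)$, $(5,5,7)$, $(12,12,17),\dots$. Theorem 19 gives $\mathcal R_{\mathbf v}(m+1)=m+q_{n+1}$ for $r_{n-1}\le m<r_n$. This agrees with the formula for the same sequence at the end of [10].
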